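\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Span}{Span}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Lelong numbers via Liouville's theorem]{Lelong numbers on multiprojective spaces via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coman and Heffers classified the positive closed currents of bidegree $(1,1)$ on a product of projective spaces that attain the maximal Lelong number of their class, and described several upper level sets of Lelong numbers. We give short proofs of their theorems by applying Liouville's theorem to the homogeneous potential along lines and explicit rational curves. We do not use Demailly's regularization, Siu's theorems, or the corresponding results on a single projective space. The argument also improves one of the thresholds.
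\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

For a positive closed current $T$ on a complex manifold, write $\nu(T,x)$ for its Lelong number at $x$, and put
\[E_\alpha(T)=\{x:\,\nu(T,x)\geq\alpha\}\,,\qquad E^+_\alpha(T)=\{x:\,\nu(T,x)>\alpha\}\,.\]
Siu \cite{Siu74} proved that $E_\alpha(T)$ is analytic when $\alpha>0$. On a projective space, these sets are governed by linear geometry once $\alpha$ is large compared with the mass of $T$. Results of this kind are due to Coman \cite{C06}, Coman and Guedj \cite{CG09}, Coman and Truong \cite{CT15}, and Heffers \cite{He19}. For smaller $\alpha$ on $\PP^2$, see the recent paper \cite{KY26}. Coman and Heffers \cite{CH20} treated currents of bidegree $(1,1)$ on
\[X=\PP^{n_1}\times\ldots\times\PP^{n_k}\,,\]
and our purpose is to give simpler proofs of their theorems.

We keep their notation. Let $\pi_j:X\to\PP^{n_j}$ be the projections, fix $a_1,\ldots,a_k>0$, and put
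\[a=a_1+\ldots+a_k\,,\qquad\omega=a_1\pi_1^\star\omega_{FS}+\ldots+a_k\pi_k^\star\omega_{FS}\,,\]
where $\omega_{FS}$ is the Fubini--Study form. The positive closed currents of bidegree $(1,1)$ cohomologous to $\omega$ form the set $\mathcal T=\mathcal T_{a_1,\ldots,a_k}(X)$. The four statements below correspond to Theorems 1.1--1.4 of \cite{CH20}. The first classifies the currents with maximal Lelong number.

\begin{Theorem}\label{T:t1}
Every $T\in\mathcal T$ satisfies $\nu(T,\cdot)\leq a$ on $X$. Suppose that $E_a(T)\neq\emptyset$. Then there are integers $0\leq\ell_j<n_j$ and linear surjections $\eta_j:\C^{n_j+1}\to\C^{n_j-\ell_j}$ such that
\[E_a(T)=L_1\times\ldots\times L_k\,,\qquad L_j=\PP(\ker\eta_j)\,.\]
Moreover $T=\wp^\star S$, where $\wp:X\dashrightarrow Y=\PP^{n_1-\ell_1-1}\times\ldots\times\PP^{n_k-\ell_k-1}$ is induced by $\eta_1,\ldots,\eta_k$, and $S\in\mathcal T_{a_1,\ldots,a_k}(Y)$ has $E_a(S)=\emptyset$.
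\end{Theorem}

The other three concern lower levels. For $k=1$ they go back to \cite[Proposition 2.2]{CG09}, \cite[Theorem 1.2]{CT15} and \cite[Theorem 1.1]{He19}, respectively.

\begin{Theorem}\label{T:t2}
Let $T\in\mathcal T$, $\nu_j=a-\frac{a_j}{n_j+1}$ and $\nu_0=\max_j\nu_j$.

(i) Each set $\pi_j\big(E^+_{\nu_j}(T)\big)$ lies in a proper linear subspace $V_j$ of $\PP^{n_j}$.

(ii) The set $E^+_{\nu_0}(T)$ lies in $V_1\times\ldots\times V_k$.
\end{Theorem}

Let us say that $F\subset\PP^m$ is \emph{almost collinear} if there is a line $L$ such that $A=F\setminus L$ has exactly $m-1$ points and $L\cup A$ spans $\PP^m$.

\begin{Theorem}\label{T:t3}
Let $T\in\mathcal T$, $\nu_j=a-\frac{a_j}{n_j}$ and $\nu_0=\max_j\nu_j$.

(i) If $n_j\geq2$, then $\pi_j\big(E^+_{\nu_j}(T)\big)$ lies in a hyperplane, or is finite and almost collinear.

(ii) If all $n_j\geq2$, then $E^+_{\nu_0}(T)\subset W_1\times\ldots\times W_k$, where $W_j$ is the hyperplane or the set $L\cup A$ given by (i). If the second case occurs for every $j$, then $E^+_{\nu_0}(T)$ is finite.
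\end{Theorem}

\begin{Theorem}\label{T:t4}
Let $T\in\mathcal T$, $p,q\in X$ and $\nu_j=a-\frac{a_j}{n_j}$. Choose $\alpha_j,\beta_j$ with
\begin{equation}\label{e:beta}
\nu_j<\alpha_j\leq a\,,\qquad\nu_j-\frac{\alpha_j-\nu_j}{2n_j-1}\leq\beta_j\leq\nu_j\,,
\end{equation}
and put $\alpha_0=\max_j\alpha_j$, $\beta_0=\max_j\beta_j$.

(i) If $n_j\geq2$, $\pi_j(p)\neq\pi_j(q)$ and $p,q\in E_{\alpha_j}(T)$, then $\pi_j\big(E^+_{\beta_j}(T)\big)$ lies in a hyperplane or is almost collinear.

(ii) If $n_j\geq2$ and $\pi_j(p)\neq\pi_j(q)$ for all $j$, and $p,q\in E_{\alpha_0}(T)$, then $E^+_{\beta_0}(T)\subset W_1\times\ldots\times W_k$, where $W_j$ is the hyperplane or the set $L\cup A$ given by (i).
\end{Theorem}

The threshold used in \cite{CH20} is
\[\beta_j=\frac{an_j^2-a_jn_j-\alpha_j}{n_j^2-1}=\nu_j-\frac{\alpha_j-\nu_j}{n_j^2-1}\;.\]
It satisfies \eqref{e:beta}, since $n_j^2-1\geq2n_j-1$ for $n_j\geq2$. When $n_j\geq3$, \eqref{e:beta} allows a smaller value.

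\smallskip

In \cite{CH20}, Theorem \ref{T:t1} is deduced from the case $k=1$ by induction over the factors. The other theorems are reduced to the case $k=1$ by a growth estimate that rests on Siu's decomposition theorem and on Demailly's regularization \cite{D92}. The proof in \cite{CT15} for $k=1$ uses these two tools again, together with intersections of currents and a descent to linear subspaces.

Here all factors are treated at once, and the case $k=1$ is not assumed. For Theorem \ref{T:t1} we show that $E_a(T)$ is the image of the group of periods of the homogeneous potential of $T$. Homogeneity makes this group a product of vector spaces. The remaining theorems follow from one inequality, Lemma \ref{L:curve}, and linear algebra.

Several of the ideas are borrowed. Restricting to lines through a point of maximal Lelong number is standard on $\PP^n$ (compare \cite[Section 2]{CG09}), and the group of periods is the analogue of the vertex of an algebraic cone. Lemma \ref{L:curve} is a form of B\'ezout's inequality. Testing against a rational normal curve through given points and a general point is classical for divisors (see e.g.\ \cite{CLO16}), and was applied to regularized currents in \cite[Section 2.2]{CT15}. The three configurations that arise in the proof of Lemma \ref{L:lin} appear there as well. The simplification comes from writing the curves as partial fractions and allowing repeated points. Each configuration is then excluded by one curve through a general point of $X$, so nothing has to be regularized or restricted to a subspace.

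\smallskip

Section \ref{S:prelim} lists the standard facts that we use, and Section \ref{S:psh} contains the inequalities obtained from rational curves. The four theorems are proved in Section \ref{S:proofs}, which ends with an example on sharpness. In Section \ref{S:fr} we recover \cite[Theorem 5.1]{CH20} as a case of equality.

\section{Preliminaries}\label{S:prelim}

Let $V=\C^{n_1+1}\times\ldots\times\C^{n_k+1}$, with points $z=(z^1,\ldots,z^k)$. Let $V^*\subset V$ be the set where all $z^j\neq0$, and let $\Pi:V^*\to X$ be the canonical map. We normalize $dd^c=\frac i\pi\partial\overline\partial$.

Write $T\in\mathcal T$ as $\omega+dd^c\varphi$, with $\varphi$ $\omega$-plurisubharmonic. The function $\sum_ja_j\log|z^j|+\varphi\circ\Pi$ extends from $V^*$ to a plurisubharmonic (psh) function $U\not\equiv-\infty$ on $V$, called the \emph{potential} of $T$. It satisfies $dd^cU=\Pi^\star T$ on $V^*$, and
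\begin{equation}\label{e:hom}
U(t_1z^1,\ldots,t_kz^k)=U(z)+\sum_{j=1}^ka_j\log|t_j|\,,\qquad z\in V,\ t_j\in\C\setminus\{0\}\,.
\end{equation}
In particular $U(tz)=U(z)+a\log|t|$. Conversely, each psh function $U\not\equiv-\infty$ on $V$ satisfying \eqref{e:hom} is the potential of a current in $\mathcal T$; see \cite[Section 2]{FG01}.

In Theorem \ref{T:t1}, $\wp^\star S$ is the current whose potential is the potential of $S$ composed with $\eta=\eta_1\times\ldots\times\eta_k$. This is the usual pull-back when all factors of $Y$ have positive dimension. A factor $\PP^0$ contributes the term $a_j\pi_j^\star[L_j]$, as it does in \cite{CH20}.

Apart from this correspondence, we need only three textbook facts (see \cite{D93,Ho}).

\smallskip

(A) $U$ is finite almost everywhere and is bounded above on bounded sets.

(B) $\nu(U,v)$ is the largest $\nu\geq0$ such that $U(z)\leq\nu\log|z-v|+O(1)$ near $v$. It is preserved by composition with a submersion, so $\nu(U,v)=\nu(T,\Pi(v))$ for $v\in V^*$.

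(C) (Liouville's theorem.) A function that is subharmonic and bounded above on the complement of a finite subset of $\C$ is constant. The constant $-\infty$ is allowed.

\smallskip

From now on $T\in\mathcal T$ is fixed, $U$ is its potential, and
\[\delta(x):=a-\nu(T,x)\,,\qquad x\in X\,.\]

\section{Plurisubharmonic functions along rational curves}\label{S:psh}

Fix an index $j$. Let $x_1,\ldots,x_N$ be a list of points of $X$, with repetitions allowed, and write $x_i=\Pi(v_i)$, $v_i=(v_i^1,\ldots,v_i^k)$. A \emph{test curve of order $d\geq1$} for this list is a rational map to $\C^{n_j+1}$ of the form
\begin{equation}\label{e:test}
\gamma(t)=\sum_{i=1}^N\frac{c_i\,v_i^j}{t-t_i}\;,\qquad\text{with }\ \gamma(t)=O(|t|^{-d})\ \text{ as } t\to\infty\,,
\end{equation}
where the $c_i$ are nonzero, and the $t_i$ are nonzero and distinct.

\begin{Lemma}\label{L:curve}
If the values $\gamma(0)$ of the test curves of order $d$ cover a nonempty open set, then $\sum_{i=1}^N\delta(x_i)\geq d\,a_j$.
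\end{Lemma}

\begin{proof}
By (A) there are a point $z\in V$ with $U(z)>-\infty$ and a test curve $\gamma$ of order $d$ with $\gamma(0)=z^j$. Define $\Gamma=(\gamma^1,\ldots,\gamma^k)$ by
\[\gamma^j=\gamma\,,\qquad\gamma^l(t)=z^l+\sum_{i=1}^N\frac{t\,v_i^l}{t-t_i}\quad\text{for } l\neq j\,.\]
Then $\Gamma(0)=z$. Hence the function
\begin{equation}\label{e:f}
f(t)=U(\Gamma(t))+\sum_{i=1}^N\delta(x_i)\log|t-t_i|\,,
\end{equation}
which is subharmonic on $\C\setminus\{t_1,\ldots,t_N\}$, is finite at $0$.

The map $(t-t_i)\Gamma(t)$ is holomorphic at $t_i$, and its value there is a point of $V^*$ lying over $x_i$. By \eqref{e:hom} and (B), near $t_i$,
\[U(\Gamma(t))=U\big((t-t_i)\Gamma(t)\big)-a\log|t-t_i|\leq-\delta(x_i)\log|t-t_i|+O(1)\,.\]
So $f$ is bounded above near each $t_i$. As $t\to\infty$, the maps $t^d\gamma^j(t)$ and $\gamma^l(t)$, $l\neq j$, stay bounded. Thus \eqref{e:hom} and (A) give
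\begin{equation}\label{e:inf}
f(t)\leq\Big(\sum_{i=1}^N\delta(x_i)-d\,a_j\Big)\log|t|+O(1)\,,\qquad t\to\infty\,.
\end{equation}
If the coefficient of $\log|t|$ were negative, then $f\equiv-\infty$ by (C). This contradicts $f(0)>-\infty$.
\end{proof}

We apply the lemma to three families of curves.

\begin{Proposition}\label{P:ineq}
(i) If $v_1^j,\ldots,v_N^j$ span $\C^{n_j+1}$, then $\sum_i\delta(x_i)\geq a_j$.

(ii) If moreover $\sum_ic_iv_i^j=0$ with all $c_i\neq0$, then $\sum_i\delta(x_i)\geq2a_j$.

(iii) Let $m=n_j\geq2$ and $d\geq1$. Suppose that $\pi_j$ maps $x_0,\ldots,x_d\in X$ to distinct points of a line $L$, and maps $y_1,\ldots,y_{m-1}\in X$ to points that span $\PP^m$ together with $L$. Then
\[\sum_{i=0}^d\delta(x_i)+d\sum_{r=1}^{m-1}\delta(y_r)\geq d\,a_j\,.\]
\end{Proposition}

\begin{proof}
In \eqref{e:test} take $c_i=1$ for $(i)$, and take the given $c_i$ for $(ii)$. Since $\gamma(t)=t^{-1}\sum c_iv_i^j+O(|t|^{-2})$, any distinct nonzero $t_i$ give a test curve, of order $1$ and $2$ respectively. The values $\gamma(0)=-\sum c_it_i^{-1}v_i^j$ form an open set, because a surjective linear map is open.

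$(iii)$ Write $\pi_j(y_r)=[w_r]$, and fix $[w]\in L$ different from all $\pi_j(x_i)$. Let $[u]\in L$ be different from $[w]$ and from all $\pi_j(x_i)$. Then there are distinct nonzero numbers $t_i$ with $[u+t_iw]=\pi_j(x_i)$. Choose polynomials $Q_r$ of degree $d$, with $Q_r(0)=1$, such that $Q_1\cdots Q_{m-1}$ has simple zeros, none equal to a $t_i$. For nonzero $\lambda_1,\ldots,\lambda_{m-1}$ put
\[\gamma(t)=\frac{u+tw}{\prod_{i=0}^d(1-t/t_i)}+\sum_{r=1}^{m-1}\frac{\lambda_rw_r}{Q_r(t)}\;.\]
This map is $O(|t|^{-d})$ at infinity and has simple poles. Its residue at $t_i$ represents $\pi_j(x_i)$, and its residue at each zero of $Q_r$ represents $\pi_j(y_r)$. So it is a test curve of order $d$ for the list in which each $x_i$ occurs once and each $y_r$ occurs $d$ times. The values $\gamma(0)=u+\sum\lambda_rw_r$ cover a dense open subset of $\C^{m+1}$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

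The first proof uses nothing from Section \ref{S:psh}.

\begin{proof}[Proof of Theorem \ref{T:t1}]
Consider the additive group of periods of $U$,
\[K=\{v\in V:\,U(z+v)=U(z)\ \text{ for all } z\in V\}\,.\]
Let $v\in V^*$ and $\nu=\nu(U,v)$. For each $z\in V$, \eqref{e:hom} and (B) give
\[U(z+tv)=a\log|t|+U(v+z/t)\leq(a-\nu)\log|t|+O(1)\,,\qquad t\to\infty\,.\]
If $\nu\geq a$, the left side is constant in $t$ by (C). Hence $v\in K$, and taking $z$ with $U(z)>-\infty$ shows that $\nu=a$. Conversely, if $v\in K$, then
\[U(v+z)=U(z)=a\log|z|+U(z/|z|)\leq a\log|z|+O(1)\,,\]
so $\nu\geq a$. Therefore $\nu(T,\cdot)\leq a$ on $X$, and for $v\in V^*$,
\begin{equation}\label{e:K}
\nu(U,v)=a\iff v\in K\,.
\end{equation}

By \eqref{e:hom}, $K$ is stable under multiplying any one component by a nonzero scalar. If $v\in K$, then doubling $v^j$ and subtracting $v$ gives $(0,\ldots,v^j,\ldots,0)\in K$. It follows that $K=K_1\times\ldots\times K_k$, where each $K_j\subset\C^{n_j+1}$ is a linear subspace. It is a proper one, because \eqref{e:hom} and $a_j>0$ show that $U$ depends on $z^j$. By \eqref{e:K}, $E_a(T)=\PP(K_1)\times\ldots\times\PP(K_k)$.

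Suppose this set is nonempty. Put $\ell_j=\dim K_j-1$, and choose linear surjections $\eta_j:\C^{n_j+1}\to\C^{n_j-\ell_j}$ with kernel $K_j$ and linear right inverses $\sigma_j$. Let $\eta$ and $\sigma$ be the product maps. The function $\widetilde U=U\circ\sigma$ is psh and satisfies \eqref{e:hom}, and $U=\widetilde U\circ\eta$ because $z-\sigma(\eta(z))\in K$. So $\widetilde U$ is the potential of a current $S\in\mathcal T_{a_1,\ldots,a_k}(Y)$ with $T=\wp^\star S$. Finally, each $y\in Y$ is represented by $\eta(v)$ for some $v\in V^*\setminus K$. By (B) and \eqref{e:K}, $\nu(S,y)=\nu(\widetilde U,\eta(v))=\nu(U,v)<a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:t2}]
On $E^+_{\nu_j}(T)$ we have $\delta<a_j/(n_j+1)$. By Proposition \ref{P:ineq}~$(i)$, no $n_j+1$ points of this set have projections spanning $\PP^{n_j}$. This proves $(i)$, and $(ii)$ follows from $E^+_{\nu_0}(T)\subset E^+_{\nu_j}(T)$.
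\end{proof}

The last two theorems share a lemma of linear algebra.

\begin{Lemma}\label{L:lin}
Let $m\geq2$, let $e_0,\ldots,e_m$ be a basis of $\C^{m+1}$, and let $F\subset\PP^m$ contain all the points $[e_i]$. Then $F$ is almost collinear, or there is a list of $2m$ vectors representing points of $F$ such that:

(a) the list contains all the $e_i$, with at most one exception;

(b) it spans $\C^{m+1}$ and satisfies a linear relation in which no coefficient is zero.
\end{Lemma}

\begin{proof}
Let $I(u)$ be the set of indices of the nonzero coordinates of $u$ in the given basis. A vector that is listed twice can be given any total coefficient in (b), since every complex number is a sum of two nonzero ones.

Suppose $|I(u)|\geq3$ for some $[u]\in F$. List $u$ once, three of the $e_i$ with $i\in I(u)$ once each, and the other $m-2$ basis vectors twice each. This gives $2m$ entries, and the expansion of $u$ in the basis is the required relation.

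Otherwise, $|I(u)|=2$ for every $[u]\in F$ other than the $[e_i]$. If there is no such point, or if they all have the same set $I(u)$, then they lie on the line through two of the $[e_i]$, and $F$ is almost collinear.

In the remaining case there are $[u],[u']\in F$ for which $I=I(u)$ and $I'=I(u')$ are distinct two-element sets. As $|I\cap I'|\leq1$, we can rescale $u'$ so that $I(u-u')$ is the symmetric difference $I\triangle I'$. List $u$, $u'$ and the $e_i$ with $i\in I\triangle I'$ once each, and the $e_i$ with $i\notin I\cup I'$ twice each. The number of entries is
\[2+|I\triangle I'|+2\big(m+1-|I\cup I'|\big)=2m+4-|I|-|I'|=2m\,.\]
The expansion of $u-u'$ is the required relation. A basis vector $e_s$ is omitted only if $s\in I\cap I'$, and then it is a combination of $u$ and a listed basis vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:t3}]
$(i)$ Put $m=n_j$ and $F=\pi_j\big(E^+_{\nu_j}(T)\big)$, and assume that $F$ spans $\PP^m$. Every point of $F$ lifts to a point of $X$ where $\delta<a_j/m$. A list as in Lemma \ref{L:lin} would therefore lift to $2m$ points with $\sum\delta<2a_j$, contrary to Proposition \ref{P:ineq}~$(ii)$. So $F$ is almost collinear, say $F\setminus L=A$.

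Fix such lifts $y_1,\ldots,y_{m-1}$ of the points of $A$. Then
\[c:=\frac{(m-1)a_j}{m}-\sum_{r=1}^{m-1}\delta(y_r)>0\,.\]
If $F\cap L$ contains $d+1\geq2$ points, Proposition \ref{P:ineq}~$(iii)$ gives $(d+1)a_j/m+d\sum\delta(y_r)\geq d\,a_j$, that is, $d\,c\leq a_j/m$. Hence $F$ is finite.

$(ii)$ This follows from $(i)$, since $E^+_{\nu_0}(T)\subset\prod_j\pi_j\big(E^+_{\nu_j}(T)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:t4}]
$(i)$ Put $m=n_j$ and $F=\pi_j\big(E^+_{\beta_j}(T)\big)$, and assume that $F$ spans $\PP^m$. Since $\alpha_j>\beta_j$, we can apply Lemma \ref{L:lin} to a basis with $[e_0]=\pi_j(p)$ and $[e_1]=\pi_j(q)$. If $F$ is not almost collinear, the resulting list contains $e_0$ or $e_1$. Lift one such entry to $p$ or $q$, and the other $2m-1$ entries to points of $E^+_{\beta_j}(T)$. By \eqref{e:beta}, these $2m$ points satisfy
\[\sum\delta<(a-\alpha_j)+(2m-1)(a-\beta_j)\leq2m(a-\nu_j)=2a_j\,,\]
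contrary to Proposition \ref{P:ineq}~$(ii)$.

$(ii)$ Apply $(i)$ for each $j$, and use $E^+_{\beta_0}(T)\subset\prod_j\pi_j\big(E^+_{\beta_j}(T)\big)$.
\end{proof}

The sharpness of Theorems \ref{T:t2} and \ref{T:t3} is shown in \cite[Section 4]{CH20}. The next example, adapted from a planar one in \cite[Section 3]{He19}, concerns the new threshold.

\begin{Example}
Let $m=n_j\geq2$, $\frac{2a_j}{4m-1}\leq\varepsilon<\frac{a_j}m$ and $\theta=\frac{2a_j-\varepsilon}{2m-1}$, so that $\varepsilon<\theta\leq2\varepsilon$. The current
\[R=\varepsilon\,[z_0=0]+\frac{\theta-\varepsilon}2\,\big([z_1=0]+[z_2=0]\big)+\frac{\theta+\varepsilon}2\,[z_1=z_2]+\theta\sum_{i=3}^m[z_i=0]\]
on $\PP^m$ has mass $a_j$. Choose hyperplanes $H_l\subset\PP^{n_l}$, and let $T=\pi_j^\star R+\sum_{l\neq j}a_l\pi_l^\star[H_l]$. If $\pi_l(x)\in H_l$ for all $l\neq j$, then $\delta(x)$ is the total weight of the hyperplanes of $R$ that miss $\pi_j(x)$. In terms of the standard basis, this weight is
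\[\varepsilon\ \text{ at } [e_0]\,,\qquad\theta-\varepsilon\leq\varepsilon\ \text{ at } [e_1+e_2]\,,\qquad\theta\ \text{ at } [e_1],\ldots,[e_m],[e_0+e_1+e_2]\,.\]
So the hypotheses of Theorem \ref{T:t4}~$(i)$ hold with $\alpha_j=a-\varepsilon$, and $a-\theta$ is the least $\beta_j$ allowed by \eqref{e:beta}. The $m+2$ points $[e_0],\ldots,[e_m],[e_0+e_1+e_2]$ span $\PP^m$, and no three of them are collinear. Hence the conclusion fails for every $\beta_j<a-\theta$. Thus the lower bound in \eqref{e:beta} is optimal when $\alpha_j\leq a-\frac{2a_j}{4n_j-1}$.
\end{Example}

\section{Currents on projective spaces}\label{S:fr}

The case of equality in Lemma \ref{L:curve} gives the remaining result of Coman and Heffers on currents, \cite[Theorem 5.1]{CH20}. Here $k=1$ and $a=1$.

\begin{Theorem}
Let $T$ be a positive closed current of bidegree $(1,1)$ and mass $1$ on $\PP^n$. If $E_{n/(n+1)}(T)$ spans $\PP^n$, then $T=\frac1{n+1}\sum_{i=0}^n[z_i=0]$ in suitable homogeneous coordinates.
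\end{Theorem}

\begin{proof}
Choose coordinates such that $\delta\leq\frac1{n+1}$ at the $n+1$ coordinate points. By Proposition \ref{P:ineq}~$(i)$, equality holds at each of them. On $(\C\setminus\{0\})^{n+1}$ put
\[G(z)=U(z)-\frac1{n+1}\sum_{i=0}^n\log|z_i|\,,\]
and fix $z$ with $G(z)>-\infty$. For almost every $w$, the numbers $s_i=1-z_i/w_i$ are nonzero and distinct. Then $\gamma(t)=\big(z_i/(1-s_it)\big)_{0\leq i\leq n}$ is a test curve of order $1$ for the coordinate points, with $\gamma(0)=z$ and $\gamma(1)=w$. The function $f$ in \eqref{e:f} differs from $G\circ\gamma$ by a constant. It is bounded above near the poles and, by \eqref{e:inf}, near infinity, so it is constant. Hence $G(w)=G(z)$ for almost every $w$, which gives the formula for $T$.
\end{proof}

\end{document}
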